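\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\def\mE{\mathrm{E}}
\def\nde{\mathrm{NDE}}
\def\nie{\mathrm{NIE}}
\def\cC{\mathcal C}
\def\cJ{\mathcal J}
\def\cD{\mathcal D}
\def\cI{\mathcal I}
\def\bR{\mathbb R}

\title{Sharp Bounds on Mediation Leakage and Exact Sign Conditions\\ for Natural Effects with Mixed Data Types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when the path parameters of a generalized structural equation model (GSEM) fix the signs of the natural direct and indirect effects. The marginal distributions may be continuous, discrete or mixed, and there may be any number of correlated mediators. Each effect is governed by an explicit finite set of latent regression coefficients. If the set does not contain numbers of opposite signs, then the effect has the sign of their sum for all margins, and it vanishes if and only if all of them vanish. Otherwise, suitable margins make the effect positive, zero or negative. For a continuous exposure we also obtain the exact range of both effects over all mediator margins, which gives sharp bounds on mediation leakage. The proofs rest on a coupling of truncated multivariate normal distributions and a covariance inequality for log-concave likelihoods.
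\end{abstract}

\noindent\textbf{Key words:} Coarsening; Copula; Mediation leakage; Multiple mediators; Optimal transport; Stochastic ordering.

\section{Introduction}

Biomedical investigators often wish to know how much of the influence of an exposure $X$ on an outcome $Y$ passes through a mediator $M$. In the linear structural equation model \citep{bk}, the answer is read from the coefficients $\alpha$, $\beta$ and $\gamma$ on the edges $X\to M$, $M\to Y$ and $X\to Y$ of a directed acyclic graph: the direct effect is proportional to $\gamma$ and the indirect effect to $\alpha\beta$. Their counterfactual versions, the natural direct effect (NDE) and natural indirect effect (NIE), are defined for any data type \citep{rg,pearl,imai}. Outside the linear model, however, their relation to the edge coefficients has to be established anew.

\citet{hao} introduced generalized structural equation models (GSEMs), in which the observed variables are monotone transformations of a latent linear normal system. Their Propositions 1--3 treat one mediator and a normal exposure. With normal $M$ and $Y$, they show that $\nde=0$ if and only if $\gamma=0$, and $\nie=0$ if and only if $\alpha\beta=0$. With normal $M$ and binary $Y$, they obtain the first equivalence and the sufficiency half of the second. With binary $M$ and normal $Y$, they give the sufficient conditions $\gamma=\alpha\beta=0$ for a zero NDE and $\alpha\beta=0$ for a zero NIE. They observe that a discrete mediator can produce a nonzero NDE when $\gamma=0$, which they call \emph{mediation leakage}, and they leave multiple mediators of mixed types to future work. The later review of \citet{chen} formulates the absence of mediation as $\alpha\beta=0$.

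Leakage is related to the bias caused by adjusting for an imperfectly measured variable. \citet{ov12} study a misclassified binary mediator. \citet{ov13} and \citet{zl} give sufficient conditions for an effect adjusted for a mismeasured or coarsened confounder to lie between the crude and true effects. \citet{ou} bound the error from discretizing a mediator in terms of the bin width. When the latent vector is multivariate totally positive, weak sign conclusions follow from \citet{kr}. These works do not give necessary and sufficient conditions for a GSEM, and with several mediators the direct effect need not lie between its crude and fully adjusted values.

This paper gives three improvements. First, we obtain a necessary and sufficient condition for the sign of each natural effect to be determined by the path parameters, together with the exact null condition whenever it is. Second, for a continuous exposure and any given outcome margin, we find the exact range of leakage. Third, both results hold for any number of mediators with any nonsingular latent covariance, and without a parametric form for the margins. With one mediator, the sign conditions cover all eight continuous/discrete scenarios of \citet{hao} and show that a discrete exposure causes leakage in the opposite direction.

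Section~\ref{model} sets out the model. Section~\ref{main} states the results, and Section~\ref{examples} illustrates them with three examples. Section~\ref{concluding} concludes. All proofs are in the Appendices.

\section{Generalized Structural Equation Models}\label{model}

\subsection{Framework}

Let $\alpha,\beta\in\bR^p$ and $\gamma\in\bR$, and let $\Sigma$ be positive definite. The latent exposure, mediators and outcome are
\begin{equation}\label{latent}
U\sim N(0,1),\qquad V=\alpha U+\epsilon,\qquad S=\gamma U+\beta^\top V+\eta,
\end{equation}
where $U$, $\epsilon\sim N(0,\Sigma)$ and $\eta\sim N(0,1)$ are independent. The observed variables are
\[
X=F_x^{-1}\{\Phi(U)\},\qquad M_j=F_j^{-1}\{\Phi(V_j/\tau_j)\},\qquad Y=h(S)=F_y^{-1}\{\Phi(S/\tau_y)\},
\]
where $\tau_j$ and $\tau_y$ are the standard deviations of $V_j$ and $S$. For $p=1$ and $\Sigma=1$ this is the model of \citet{hao}, whose $(Z_x,Z_m,Z_y)$ is our $(U,V,S)$.

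We assume only that no margin is a point mass and that $Y$ has finite moments of all orders. The moment condition holds for the usual generalized linear model families and ensures that the estimands below are finite.

The set of latent values giving a particular observed value is its \emph{cell}. A cell is a nondegenerate interval if the value is an atom of the margin, and a single point otherwise. Conditioning on an observed value means conditioning on its cell. Let $\cC\subseteq[p]=\{1,\dots,p\}$ index the mediators whose margins have no atoms.

\subsection{Mediation Causal Estimands}

Fix exposure values $x_0<x_1$ with cells $A_0$ and $A_1$. The opposite order is handled by replacing $X$ with $-X$. As in \citet{hao}, put
\[
\theta_{ab}=\mE\{\mE(Y\mid M,X=x_a)\mid X=x_b\},\qquad
\nde=\theta_{10}-\theta_{00},\qquad \nie=\theta_{11}-\theta_{10}.
\]
These are the natural effects under sequential ignorability, with the NIE referring to the mediators jointly. The \emph{pattern} of the margins consists of the set $\cC$ and of whether $x_1$ is an atom.

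In an observational study, confounders $\mathbf W$ enter a GSEM only through the margins. Since our margins are arbitrary, all results apply to the conditional effects in each stratum $\mathbf W=\mathbf w$.

\subsection{Subset Coefficients}

Write $S=\gamma_\emptyset U+R$, where $\gamma_\emptyset=\gamma+\alpha^\top\beta$ and $R=\beta^\top\epsilon+\eta$ is independent of $U$. For $J\subseteq[p]$ define
\begin{equation}\label{coef}
q_J=\alpha_J^\top\Sigma_{JJ}^{-1}\alpha_J,\qquad
\iota_J=\alpha_J^\top\Sigma_{JJ}^{-1}(\Sigma\beta)_J,\qquad
\gamma_J=\gamma_\emptyset-\iota_J,\qquad
\iota_J^*=\frac{\iota_J+\gamma_\emptyset q_J}{1+q_J},
\end{equation}
with $q_\emptyset=\iota_\emptyset=0$, and put $q=q_{[p]}$.

These are familiar regression quantities. In the regression of $S$ on $(U,V_J)$, the coefficient of $U$ is $\gamma_J$. If $b_J$ is the coefficient vector of $V_J$ in that regression, then $\iota_J=\alpha_J^\top b_J$ is the usual product of coefficients. Likewise $\iota_J^*=\alpha_J^\top b_J^*$, where $b_J^*$ comes from regressing $S$ on $V_J$ alone. In particular, $\gamma_{[p]}=\gamma$ and $\iota_{[p]}=\alpha^\top\beta$.

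The relevant subsets are those containing every continuous mediator:
\[
\cJ=\{J:\cC\subseteq J\subseteq[p]\},\qquad
\gamma_-=\min_{J\in\cJ}\gamma_J,\qquad \gamma_+=\max_{J\in\cJ}\gamma_J .
\]

\section{Mediation Leakage}\label{main}

\subsection{Exact Range under a Continuous Exposure}

\begin{prop}\label{range}
Suppose that $A_0=\{u_0\}$ and $A_1=\{u_1\}$, as happens when $X$ is continuous. Put $\Delta=u_1-u_0$ and
\[
\Theta(t)=\mE\,h(\gamma_\emptyset u_0+t\Delta+R),
\]
a continuous and strictly increasing function. There is a unique number $\bar\gamma$ such that
\[
\nde=\Theta(\bar\gamma)-\Theta(0),\qquad \nie=\Theta(\gamma_\emptyset)-\Theta(\bar\gamma).
\]
If $\gamma_-=\gamma_+$, then $\bar\gamma$ equals this common value. Otherwise, as the mediator margins vary with $\cC$, $F_x$ and $F_y$ fixed, the set of values of $\bar\gamma$ is exactly the open interval $(\gamma_-,\gamma_+)$. Every value in this interval is attained with finitely valued mediators outside $\cC$.
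\end{prop}

The extreme forms of leakage therefore arise, in the limit, by observing some latent mediators exactly and ignoring the rest. For a normal outcome with variance $\sigma_y^2$, the formulas become
\begin{equation}\label{normal}
\nde=\sigma_y\bar\gamma\Delta/\tau_y,\qquad \nie=\sigma_y(\gamma_\emptyset-\bar\gamma)\Delta/\tau_y .
\end{equation}
For a binary outcome, with $l_y=\Phi^{-1}\{F_y(0)\}$,
\[
\Theta(t)=\Phi\{(\gamma_\emptyset u_0+t\Delta-\tau_yl_y)/(1+\beta^\top\Sigma\beta)^{1/2}\}.
\]
If all mediators are continuous, then $\bar\gamma=\gamma$. This recovers Proposition 1 of \citet{hao} and evaluates the integrals in their Proposition 3.

\subsection{Signs and Null Conditions for All Data Types}

Define
\[
\cD=\{\gamma_J:J\in\cJ\},\qquad
\cI=\begin{cases}\{\iota_J:J\in\cJ\},&\text{if $x_1$ is not an atom},\\
\{\iota_J,\iota_J^*:J\in\cJ\},&\text{if $x_1$ is an atom}.\end{cases}
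\]
These sets depend on the margins only through the pattern. Call a finite set \emph{coherent} if it does not contain both a positive and a negative number. The sign of a coherent set is the sign of its sum.

\begin{prop}\label{signs}
Fix $(\alpha,\beta,\gamma,\Sigma)$ and a pattern.
\begin{itemize}
\item[(i)] If $\cD$ is coherent, then $\nde$ has the sign of $\cD$ for all margins of that pattern. In particular, $\nde=0$ if and only if $\cD=\{0\}$.
\item[(ii)] If $\cI$ is coherent, then $\nie$ has the sign of $\cI$ for all margins of that pattern. In particular, $\nie=0$ if and only if $\cI=\{0\}$.
\item[(iii)] If $\cD$ is not coherent, then for every $F_y$ there are margins of that pattern giving $\nde>0$, margins giving $\nde=0$, and margins giving $\nde<0$. The same holds for $\cI$ and $\nie$. The exposure margin and contrast may be prescribed, except for $\nie$ when $x_1$ is an atom; in that case an exposure with at most three levels suffices.
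\end{itemize}
\end{prop}

Thus an effect vanishes for all margins exactly when its set is $\{0\}$. It vanishes for no margins exactly when its set is coherent and differs from $\{0\}$. In all remaining cases, the path parameters and the pattern do not decide whether it vanishes. The type of the outcome plays no role in this classification.

\section{Three Examples}\label{examples}

For $p=1$ and $\Sigma=1$, the sets are listed below. Scenarios are labelled by the types of $(X,M,Y)$, with C for continuous and D for discrete. We omit the element $\iota_\emptyset=\iota^*_\emptyset=0$, which affects neither coherence nor sign.
\begin{center}
\begin{tabular}{lll}
\hline
Scenario & $\cD$ & $\cI$\\ \hline
CCC, CCD & $\{\gamma\}$ & $\{\alpha\beta\}$\\
CDC, CDD & $\{\gamma,\ \gamma+\alpha\beta\}$ & $\{\alpha\beta\}$\\
DCC, DCD & $\{\gamma\}$ & $\{\alpha\beta,\ \alpha\beta+\alpha^2\gamma/(1+\alpha^2)\}$\\
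DDC, DDD & $\{\gamma,\ \gamma+\alpha\beta\}$ & $\{\alpha\beta,\ \alpha\beta+\alpha^2\gamma/(1+\alpha^2)\}$\\ \hline
\end{tabular}
\end{center}

\emph{A discrete mediator.} With a continuous exposure, $\nie=0$ if and only if $\alpha\beta=0$. This supplies the converse for the NIE in Propositions 2 and 3 of \citet{hao}. Suppose further that $Y$ is normal and $\alpha\ne0$. Then \eqref{normal} holds with $\bar\gamma=\gamma+\lambda\alpha\beta$, where
\[
\lambda=\frac{\mE\{\mE(V\mid U=u_1,M)-\mE(V\mid U=u_0,M)\mid U=u_0\}}{\alpha\Delta}.
\]
The leaked fraction $\lambda$ does not depend on $(\beta,\gamma)$, and by Proposition~\ref{range} its range over mediator margins is $(0,1)$. Hence $\nde=0$ if and only if $\gamma=-\lambda\alpha\beta$. The remark after Proposition 2 of \citet{hao}, that a zero NDE requires $\alpha\beta=0$, is thus valid when $\gamma=0$ but not for general $\gamma$.

\emph{A discrete exposure.} Let $\beta=0$ and $\alpha\gamma\ne0$. Then the NIE is nonzero and has the sign of $\gamma$, although the latent mediator has no effect on the latent outcome. Within an exposure category, the mediator carries information about $U$, so part of the direct path leaks into the NIE. With a discrete exposure, $\alpha\beta=0$ and $\nie=0$ are therefore different hypotheses.

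\emph{Two mediators.} Let $\alpha=(3,1)^\top$, $\beta=(1,1)^\top$ and $\gamma=0$, and let $\Sigma$ have unit diagonal and correlation $1/2$. Then
\[
\gamma_\emptyset=4,\qquad \gamma_{\{1\}}=-1/2,\qquad \gamma_{\{2\}}=5/2,\qquad \gamma_{\{1,2\}}=0 .
\]
If $M_1$ is continuous and $M_2$ is discrete, then $\cD=\{-1/2,0\}$. The NDE is strictly negative for all such margins, although no path coefficient or correlation is negative. If both mediators are discrete and $X$ is continuous, then $\bar\gamma$ ranges over $(-1/2,4)$. The NIE is positive in every pattern.

\section{Concluding Remarks}\label{concluding}

In a GSEM, a mediator with atoms acts as a variable that has been only partly adjusted for. The sign of an effect is free of the margins exactly when no two of the corresponding latent regressions give opposite signs. The criterion involves only the dependence parameters, so it can be evaluated once for all confounder strata sharing a pattern.

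The results concern population quantities under a Gaussian copula, and we have not studied inference for the coherence conditions. For a discrete exposure we classify the signs but give no analogue of the size bounds in Proposition~\ref{range}. Direct evaluation of the criterion involves $2^{p-|\cC|}$ subsets, and faster evaluation under structured covariances would be useful.

\appendix

\section{A Coupling of Truncated Normal Distributions}

Symbols introduced in an appendix are local to it, except where they are referred to explicitly. Let $K$ be an $n\times n$ positive definite matrix, and let $B=I_1\times\dots\times I_n$ be a product of nondegenerate intervals. Let $\nu_b$ be the probability law on $B$ with density proportional to $\exp(-v^\top Kv/2+b^\top v)$. For $a\in\bR^n$ and $F\subseteq[n]$, let $d^F$ equal $K_{FF}^{-1}a_F$ on $F$ and zero elsewhere.

\begin{lemma}\label{coupling}
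For all $a,b\in\bR^n$ there is a coupling of $V\sim\nu_b$ and $V'\sim\nu_{b+a}$ such that $d=V'-V$ almost surely satisfies
\begin{equation}\label{comp}
d_j(a-Kd)_j\ge0,\qquad j=1,\dots,n .
\end{equation}
Every vector satisfying \eqref{comp} lies in the convex hull of $\{d^F:F\subseteq[n]\}$.
\end{lemma}

Summing \eqref{comp} gives $d^\top Kd\le a^\top d$, a bound of the type obtained for strongly log-concave laws by \citet{kmp}. We need the coordinatewise form. The proof compares transport potentials with their translates, in the spirit of the gradient inequality of \citet{dmsv}. The last assertion is a version of a least squares fact \citep{bt}, whose proof we include.

\begin{proof}
First let $B$ be bounded. For small $\delta>0$ put $G=B\cap\delta\mathbb Z^n$. Let $\mu$ and $\mu'$ be the probability mass functions on $G$ proportional to the densities of $\nu_b$ and $\nu_{b+a}$. Choose $\lambda>\max_j\sup_{d\in B-B}|(Kd-a)_j|$, and define
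\[
c(d)=\lambda\|d\|_1+d^\top Kd/2-a^\top d .
\]
Let $P$ be a coupling of $\mu$ and $\mu'$ minimizing the mean of $c(y-x)$. By linear programming duality, there are functions $\phi,\chi$ on $G$ such that
\begin{equation}\label{dual}
\chi(y)-\phi(x)\le c(y-x),\quad\text{with equality if }P(x,y)>0 .
\end{equation}
Fix $j$, let $e$ be $\delta$ times the $j$th unit vector, and put $\kappa=\lambda\delta+\delta^2K_{jj}/2$. For $d\in G-G$,
\[
c(d+e)-c(d)=\pm\lambda\delta+\delta(Kd-a)_j+\delta^2K_{jj}/2,
\]
with the plus sign exactly when $d_j\ge0$. The choice of $\lambda$ gives
\begin{equation}\label{imp}
c(d+e)-c(d)>\kappa\quad\Longrightarrow\quad d_j\ge0\ \text{ and }\ (Kd-a)_j>0 .
\end{equation}
Let $G^-=\{x\in G:x+e\in G\}$ and
\[
H=\{x\in G^-:\phi(x+e)-\phi(x)>\kappa\},\qquad H'=\{y\in G^-:\chi(y+e)-\chi(y)>\kappa\}.
\]
We show that $H$ is empty.

Suppose that $P(x,y)>0$ and $y\in H'$, and put $d=y-x$. By \eqref{dual}, $c(d+e)-c(d)\ge\chi(y+e)-\chi(y)>\kappa$, so \eqref{imp} applies. As $x_j\le y_j$, we have $x\in G^-$. Applying \eqref{dual} to $(x+e,y+e)$ shows that $x\in H$. Moreover,
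\[
\frac{\mu'(y+e)}{\mu'(y)}=\exp\{\delta(a-Kd)_j\}\frac{\mu(x+e)}{\mu(x)}<\frac{\mu(x+e)}{\mu(x)} .
\]
Multiplying by $P(x,y)$ and summing gives $\mu'(H'+e)<\mu(H+e)$ if $H'$ is nonempty. The same strict inequality is immediate if $H'$ is empty and $H$ is not.

Now suppose that $x\in H$ and $P(x+e,y')>0$, and put $d=y'-x-e$. By \eqref{dual}, $c(d+e)-c(d)\ge\phi(x+e)-\phi(x)>\kappa$. Hence $d_j\ge0$, and $y=y'-e$ lies in $G^-$. Applying \eqref{dual} to $(x,y)$ shows that $y\in H'$. Thus $P$ sends all the mass of $H+e$ into $H'+e$, so $\mu(H+e)\le\mu'(H'+e)$. Together with the preceding paragraph, this forces $H=\emptyset$.

If $P(x,y)>0$ and $d=y-x$ has $d_j>0$, then $x\in G^-$ and
\[
\lambda\delta+\delta(Kd-a)_j-\delta^2K_{jj}/2=c(d)-c(d-e)\le\phi(x+e)-\phi(x)\le\kappa .
\]
Hence $(Kd-a)_j\le\delta K_{jj}$. Reflecting the $j$th coordinate shows that $d_j<0$ implies $(Kd-a)_j\ge-\delta K_{jj}$. Therefore $d_j(a-Kd)_j\ge-\delta K_{jj}|d_j|$ on the support of $P$, for every $j$. A weak subsequential limit as $\delta\to0$ is a coupling satisfying \eqref{comp}. An unbounded $B$ is exhausted by bounded boxes. The resulting couplings are tight and \eqref{comp} is a closed condition, so a further limit proves the first assertion.

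Finally, let $d$ satisfy \eqref{comp}, and put $N=\{j:d_j\ne0\}$. Then $(K_{NN}+D)d_N=a_N$ for a diagonal matrix $D$ with entries $D_j\ge0$. Expanding the determinants in Cramer's rule as polynomials in the $D_j$ gives
\[
d=\frac{\sum_{F\subseteq N}w_Fd^F}{\sum_{F\subseteq N}w_F},\qquad w_F=\det(K_{FF})\prod_{j\in N\setminus F}D_j\ge0,
\]
where the empty determinant is one.
\end{proof}

\section{Monotonicity within Mediator Cells}

Keep $K$, $B$ and $\nu_b$ as in Appendix A, and now require $I_j\ne\bR$ for every $j$. For $a,b,g\in\bR^n$ and $\rho\in\bR$, define
\[
Z(u,s)=\int_B\exp\{\rho us-v^\top Kv/2+(b+ua+sg)^\top v\}\,dv,\qquad \Psi=\partial_u\partial_s\log Z,
\]
and $\psi_F=\rho+a_F^\top K_{FF}^{-1}g_F$ for $F\subseteq[n]$. The function $\Psi$ is real analytic. We use the fact that integrating a log-concave function over some of its variables gives a log-concave function \citep{prekopa}.

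\begin{lemma}\label{mixed}
We have $\min_F\psi_F\le\Psi\le\max_F\psi_F$. If all $\psi_F$ are nonnegative and one is positive, then $\Psi$ is not identically zero.
\end{lemma}

\begin{proof}
Under $\nu_{b+ua+sg}$ we have $\Psi=\rho+g^\top\mathrm{Cov}(V)a$. Apply Lemma~\ref{coupling} with $ta$ in place of $a$, take expectations, divide by $t$ and let $t\downarrow0$. This places $\mathrm{Cov}(V)a$ in the convex hull of the $d^F$ and proves the bounds.

We prove the second assertion by induction on $n$. It is immediate if $n=0$ or $a=0$, since then $\Psi=\rho=\psi_F$. Suppose that $a\ne0$ and, for a contradiction, that $\Psi\equiv0$.

\emph{Step 1: an endpoint density that does not depend on $s$.} For a finite endpoint $r$ of $I_j$, let $f_{j,r}(u,s)>0$ be the marginal density of $V_j$ at $r$ under $\nu_{b+ua+sg}$. It equals $\pm\partial_r\log Z$. The inequality $\Psi\ge0$ persists when $r$ is moved in either direction, so $\partial_r\Psi\equiv0$. Thus each $f_{j,r}$ is the sum of an analytic function of $u$ and an analytic function of $s$.

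Suppose that all these functions of $s$ are nonconstant. Choose $s$ at which none attains its infimum. Since every $f_{j,r}$ is everywhere positive, there is then $\delta>0$ with $f_{j,r}(u,s)\ge\delta$ for all $u$, $j$ and $r$. The density of $|V_j-r|$ is log-concave, so its hazard rate is nondecreasing. Consequently
\begin{equation}\label{tail}
\Pr(|V_j-r|>t)\le e^{-\delta t}\qquad\text{for all $u$, $j$, $r$ and $t>0$}.
\end{equation}
The laws indexed by $u$ are therefore tight. As $u\to\pm\infty$, the variable $a^\top V$ converges in probability to the supremum and infimum of $a^\top v$ over $B$, so both are finite. For $j$ with $a_j\ne0$, it follows that $I_j$ is bounded and that $V_j$ converges to one endpoint as $u\to\infty$. This contradicts \eqref{tail} at the other endpoint. Hence some $f_{j,r}$ does not depend on $s$. Fix this $j$ and $r$.

\emph{Step 2: coordinate $j$ separates $a$ from $g$.} Put $N=[n]\setminus\{j\}$, and let $Z_t(u,s)$ be the integral over $v_N$ with $v_j=t$ held fixed. Since $Z_r=f_{j,r}Z$, we have $\partial_u\partial_s\log Z_r\equiv0$. By induction, $\psi_F=0$ for all $F\subseteq N$. In particular, $\rho=0$.

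Join $k,l\in N$ when $K_{kl}\ne0$. No path in this graph leads from the support of $a$ to the support of $g$. Indeed, for a shortest such path $F=\{k_1,\dots,k_l\}$, the matrix $K_{FF}$ would be tridiagonal and
\[
\psi_F=\pm a_{k_1}K_{k_1k_2}\cdots K_{k_{l-1}k_l}g_{k_l}/\det(K_{FF})\ne0 .
\]
Thus $N$ splits into $N_1$ and $N_2$ with $K_{N_1N_2}=0$, $a_{N_2}=0$ and $g_{N_1}=0$. For $F\subseteq N$, block inversion shows that $\psi_{F\cup\{j\}}$ is a positive multiple of $\tilde a_F\tilde g_F$, where
\[
\tilde a_F=a_j-K_{jF}K_{FF}^{-1}a_F,\qquad \tilde g_F=g_j-K_{jF}K_{FF}^{-1}g_F .
\]
The first factor depends only on $F\cap N_1$ and the second only on $F\cap N_2$. All the products are nonnegative and one is positive. Hence the $\tilde g_F$ have a common weak sign and are not all zero.

\emph{Step 3: the contradiction.} Up to a factor depending on $t$ alone, $(t,s)\mapsto Z_t(0,s)$ has the form of $Z$ with $n-1$ variables and coefficients $\tilde g_F$. Apply the bounds and the induction hypothesis, changing the sign of $t$ if necessary. For some $s$, the function $t\mapsto\partial_s\log Z_t(0,s)$ is monotone and nonconstant, hence strictly monotone by analyticity. Its value at the endpoint $r$ then differs from its mean under the law of $V_j$, which is $\partial_s\log Z(0,s)$. So $\partial_sf_{j,r}(0,s)\ne0$, contradicting Step 1.
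\end{proof}

We return to model \eqref{latent}. Identify each mediator value with its cell. For each mediator take counting measure on its interval cells and Lebesgue measure on its point cells, and form the product over mediators. With respect to this measure, the density $f_u(m)$ of $M$ given $U=u$ is the normal density of $V$, integrated over the interval coordinates of $m$ and evaluated at the others. Call $m$ \emph{coarse} if $m_j$ is an atom for every $j\notin\cC$. The set of coarse values has positive probability given any value of $U$.

\begin{lemma}\label{mono}
If $\gamma_J\ge t$ for all $J\in\cJ$, then for every $m$ the law of $S-tU$ given $U=u$ and $M=m$ is stochastically nondecreasing in $u$. If also $\gamma_J>t$ for some $J\in\cJ$ and $m$ is coarse, then every upper tail probability of this law is strictly increasing in $u$. The same statements hold with the inequalities and the direction of monotonicity reversed.
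\end{lemma}

\begin{proof}
Replacing $S$ by $S-tU$ reduces the claim to $t=0$. Let $N$ index the interval coordinates of $m$. Up to factors depending on $u$ alone or $s$ alone, the density of $(M,S)$ at $(m,s)$ given $U=u$ is $Z(u,s)$ with
\[
K=(\Sigma^{-1}+\beta\beta^\top)_{NN},\qquad a=(\Sigma^{-1}\alpha-\gamma\beta)_N,\qquad g=\beta_N,\qquad\rho=\gamma .
\]
The number $\psi_F$ is the mixed derivative obtained by integrating $v_F$ over all of $\bR^F$ with the other coordinates fixed. Hence $\psi_F=\gamma_J/\mathrm{Var}(S\mid U,V_J)$ for $J=[p]\setminus F$. These sets $J$ belong to $\cJ$, and they exhaust $\cJ$ when $m$ is coarse.

Lemma~\ref{mixed} gives $\Psi\ge0$, so the conditional densities of $S$ have a monotone likelihood ratio. Under the additional assumptions, analyticity gives $\Psi>0$ almost everywhere. The likelihood ratio for any $u<u'$ is then strictly increasing, which orders the tail probabilities strictly. The reversed statements follow on replacing $S$ by $-S$.
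\end{proof}

\section{A Covariance Inequality for Log-Concave Likelihoods}

With several mediators, the family $f_u(m)$ need not have a monotone likelihood ratio in any ordering of $m$. The next lemma uses log-concavity instead.

\begin{lemma}\label{cov}
Let $T$ have a law $\pi$ with a continuous positive density on $\bR$, and let $Q\in[-\infty,\infty]$ be independent of $T$. Suppose that $M$ given $T=t$ has a density $f_t(m)>0$ that is bounded, log-concave, analytic and nonconstant in $t$. Suppose also that the law of $Q$ given $T=t$ and $M=m$ is stochastically nondecreasing in $t$. Then, for every $a\in\bR$,
\begin{equation}\label{covineq}
\mE\{\Pr(T\le a\mid M)\Pr(T>Q\mid M)\}\le\Pr(T\le a)\Pr(T>Q).
\end{equation}
If $\Pr(|Q|<\infty)>0$, the inequality is strict for a set of $a$ of positive Lebesgue measure.
\end{lemma}

\begin{proof}
Let $b_t=b_t(m,\omega)$ be the $\omega$-quantile of $Q$ given $T=t$ and $M=m$. It is nondecreasing in $t$. By \emph{averaging} we mean integrating over $\omega\in(0,1)$ and over $m$ with respect to the dominating measure. Since $Q$ and $T$ are independent, for measurable $\Gamma\ge0$ and almost every $t$,
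\begin{equation}\label{avg}
\text{the average of }f_t(m)\Gamma(b_t)\text{ equals }\mE\,\Gamma(Q).
\end{equation}
Fix $(m,\omega)$. Put $w(dt)=f_t\,\pi(dt)$, $\bar f=w(\bR)$ and
\[
L=(-\infty,a],\qquad I=\{t:t>b_t\},\qquad D=L\setminus I,\qquad D'=I\setminus L .
\]
The covariance identity for a two-by-two table gives
\begin{equation}\label{table}
\frac{w(L)w(I)}{\bar f}-w(L\cap I)=\frac{w(D)w(D')-w(L\cap I)w(L^c\cap I^c)}{\bar f}\le\frac{w(D)w(D')}{\bar f}.
\end{equation}
The left side averages to the left side of \eqref{covineq} minus $\Pr(Q<T\le a)$.

Let $\pi_-(b)$, $\pi_0(b)$ and $\pi_+(b)$ be the $\pi$-masses of $(-\infty,a\wedge b]$, $(a\wedge b,a\vee b]$ and $(a\vee b,\infty)$. Apply the same identity to $\pi$, with $Q$ held fixed. It shows that the right side of \eqref{covineq} minus $\Pr(Q<T\le a)$ equals $\mE\{\pi_-(Q)\pi_+(Q)\}$. Define
\begin{gather*}
C_1=\int_{D'}\pi_-(b_k)^2\,w(dk),\qquad C_2=\int_D\pi_+(b_i)^2\,w(di),\\
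C_3=\iiint \mathbf 1\{i\le a\wedge b_t<j\le a\vee b_t<k\}\,f_t\,\pi(di)\pi(dj)\pi(dk),\qquad t=i+k-j .
\end{gather*}
By \eqref{avg}, their averages are the expectations of $\pi_-^2\pi_+$, $\pi_-\pi_+^2$ and $\pi_-\pi_0\pi_+$, evaluated at $Q$. These sum to $\mE\{\pi_-(Q)\pi_+(Q)\}$. It therefore suffices to prove
\begin{equation}\label{cert}
w(D)w(D')/\bar f\le C_1+C_2+C_3 .
\end{equation}

We may assume $w(D)w(D')>0$. For $i\in D$ and $k\in D'$, partition $\bR$ into
\[
H_1=(-\infty,a\wedge b_k],\qquad H_2=(a\wedge b_k,a\vee b_i],\qquad H_3=(a\vee b_i,\infty).
\]
Monotonicity of $b_t$ gives $D\subseteq H_1$ and $D'\subseteq H_3$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{cs}
\frac1{\bar f}\le\frac{\pi(H_1)^2}{w(H_1)}+\frac{\pi(H_3)^2}{w(H_3)}+\int_{H_2}\frac{\pi(dj)}{f_j}
\le\frac{\pi_-(b_k)^2}{w(D)}+\frac{\pi_+(b_i)^2}{w(D')}+\int_{H_2}\frac{\pi(dj)}{f_j}.
\end{equation}
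Integrate against $w(di)w(dk)$ over $D\times D'$. The first two terms become $C_1$ and $C_2$. For $j\in H_2$ we have $i<j<k$, so $t=i+k-j$ also lies in $(i,k)$. Log-concavity gives $f_if_k/f_j\le f_t$. Since $b_i\le b_t\le b_k$, we also have $i\le a\wedge b_t<j\le a\vee b_t<k$. The third term is therefore at most $C_3$. This proves \eqref{cert} and \eqref{covineq}.

Now suppose that $\Pr(|Q|<\infty)>0$. For a set of $(m,\omega)$ of positive measure, $b_t$ is finite on a nonnull set of $t$. Fix such a pair. If that set meets $I$ in a nonnull set, then $C_1>0$ for all sufficiently negative $a$. Otherwise $C_2>0$ for all sufficiently large $a$.

For $a$ in this half-line, \eqref{cert} is strict if $w(D)w(D')=0$. If $w(D)w(D')>0$, equality in \eqref{cert} requires equality in the first step of \eqref{cs} for some $(i,k)$. That requires $f_j=\bar f$ almost everywhere on $H_2$, and $w(H_1)=\bar f\pi(H_1)$. Since $f_t$ is analytic and nonconstant, $H_2$ must be empty. Then $H_1=L$ and $w(L)=\bar f\pi(L)$. By Rolle's theorem this holds for at most countably many $a$, because the zeros of $f_a-\bar f$ are isolated. Fubini's theorem completes the proof.
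\end{proof}

\section{Proofs of the Bounds and Sign Conditions}

Let $P_a$ and $\mE_a$ denote probability and expectation given $X=x_a$. Let $P_{10}$ be the law obtained by drawing $M$ from $P_0$ and then the latent variables from $P_1(\cdot\mid M)$. Thus $\theta_{10}=\mE_{10}h(S)$.

\subsection{Integrability}

Monotonicity of $h$, Markov's inequality and the moment assumption imply $|h(s)|\le C_\delta\exp(\delta s^2)$ for every $\delta>0$. Hence $h(S)$ has all moments under any law with sub-Gaussian tails. Since $h$ is also nonconstant, $\Theta$ is finite, continuous and strictly increasing.

Let $\Lambda$ be the density ratio of $V$ under $P_0$ to $V$ under $P_1$. Let $U_0$ and $U_1$ be independent, with the laws of $U$ under $P_0$ and $P_1$. Convexity of $(x,y)\mapsto x^{1+\delta}y^{-\delta}$ gives
\[
\mE_1\Lambda^{1+\delta}\le\mE\exp\{\delta(1+\delta)q(U_0-U_1)^2/2\}<\infty
\]
for small $\delta>0$. By H\"older's and Jensen's inequalities, with norms taken under $P_1$,
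\begin{equation}\label{holder}
\mE_{10}Y^2=\mE_1\{\Lambda\,\mE_1(Y^2\mid M)\}\le\|\Lambda\|_{1+\delta}\|Y^2\|_{1+1/\delta}<\infty .
\end{equation}
This bound does not depend on the mediator margins.

\subsection{The Bounds in Proposition~\ref{range}}

Lemma~\ref{mono} with $t=\gamma_-$ gives
\[
\mE\{h(S)\mid U=u_1,M=m\}\ge\mE\{h(S+\gamma_-\Delta)\mid U=u_0,M=m\}.
\]
Integrating against $f_{u_0}(m)$ yields $\theta_{10}\ge\Theta(\gamma_-)$. Similarly, $\theta_{10}\le\Theta(\gamma_+)$. If $\gamma_-<\gamma_+$, the conditional inequalities are strict for coarse $m$, so both bounds are strict. Define $\bar\gamma=\Theta^{-1}(\theta_{10})$. The formulas for the effects follow from $\theta_{00}=\Theta(0)$ and $\theta_{11}=\Theta(\gamma_\emptyset)$. Attainment is proved in Appendix E.

\subsection{Proposition~\ref{signs}(i)}

Replacing $(S,Y)$ by $(-S,-Y)$ reverses the signs of both effects and of all elements of $\cD$ and $\cI$. In parts (i) and (ii) we may therefore assume that the coherent set is nonnegative.

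By Lemma~\ref{mono}, $\mE(Y\mid U=u,M=m)$ is nondecreasing in $u$. It is constant in $u$ if $\cD=\{0\}$, and otherwise it is strictly increasing for coarse $m$. The quantity $\mE(Y\mid X=x_a,M=m)$ is an average of this function over $u\in A_a$, and $A_0$ lies to the left of $A_1$. Integrating the difference over the law of $M$ under $P_0$ proves (i).

\subsection{Proposition~\ref{signs}(ii)}

First suppose that $A_1=\{u_1\}$. Then $\theta_{10}$ is the average, over the law of $U_0$, of its values for the pairs $(u_0,u_1)$. The bounds just proved apply to every such pair, and $\gamma_J=\gamma_\emptyset-\iota_J\le\gamma_\emptyset$ for $J\in\cJ$. Thus $\bar\gamma=\gamma_\emptyset$ for every pair if $\cI=\{0\}$, and $\bar\gamma<\gamma_\emptyset$ for every pair otherwise. This proves the claim when $x_1$ is not an atom.

Now let $x_1$ be an atom. If $\alpha=0$, then $\cI=\{0\}$ and $M$ is independent of $X$, so $\nie=0$. If $\gamma_\emptyset=0$, then $\nie=-\nde$, $\gamma_J=-\iota_J$ and $\iota_J^*=\iota_J/(1+q_J)$, so the claim follows from (i). In the remaining case $\gamma_\emptyset q\ne0$, and \eqref{coef} shows that $\cI\ne\{0\}$. We must prove $\nie>0$.

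\emph{Step 1: a second representation of the latent model.} Put $g=\max(0,-\gamma_\emptyset)$ and $c=\Sigma\beta-g\alpha$. For $J\in\cJ$,
\begin{equation}\label{cpos}
\alpha_J^\top\Sigma_{JJ}^{-1}c_J=\iota_J-gq_J=\min\{\iota_J,(1+q_J)\iota_J^*\}\ge0 .
\end{equation}
In particular, $r=\alpha^\top\Sigma^{-1}c\ge0$. Choose $y>0$ with $(r-gy)^2<y$. Any large $y$ works if $g=0$, and any $y$ slightly above $r/g$ works otherwise. Put $\kappa=1/(q+y)$ and $\Sigma'=\Sigma-\kappa\alpha\alpha^\top$. This matrix is positive definite, with inverse $\Sigma^{-1}+\Sigma^{-1}\alpha\alpha^\top\Sigma^{-1}/y$.

Take independent centered normal variables $U,\zeta,\epsilon',\eta'$ with variances $1$, $\kappa$, $\Sigma'$ and $1-(r-gy)^2/y$. Set
\begin{gather*}
T=U+\zeta,\qquad V=\alpha T+\epsilon',\qquad S=N+R',\\
N=\gamma_\emptyset U+g\zeta/\kappa,\qquad R'=c^\top\Sigma'^{-1}\epsilon'+\eta' .
\end{gather*}
The residuals $V-\alpha U$ and $S-\gamma_\emptyset U$ are jointly independent of $U$. The first has variance $\Sigma$, and their covariance is $g\alpha+c=\Sigma\beta$. The second has variance
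\[
g^2(q+y)+c^\top\Sigma^{-1}c+\frac{r^2}{y}+1-\frac{(r-gy)^2}{y}=\beta^\top\Sigma\beta+1 .
\]
So $(U,V,S)$ has the law specified in \eqref{latent}.

\emph{Step 2: the hypotheses of Lemma~\ref{cov}.} Work under $P_1$. Conditioning on $U\in A_1$ leaves $(\epsilon',\eta')$ independent of $(U,\zeta)$, and $T$ has a continuous positive density. The density of $M$ given $T=t$ is positive, bounded, analytic and log-concave in $t$. It tends to zero in at least one direction, since $\alpha\ne0$ and no mediator cell is all of $\bR$. Hence it is nonconstant.

Conditionally on $T$, the pair $(V,R')$ has the form \eqref{latent}, up to a rescaling of $R'$. By \eqref{cpos}, the coefficient of $T$ in the regression of $R'$ on $(T,V_J)$ is
\[
-\alpha_J^\top(\Sigma'_{JJ})^{-1}c_J=-\frac{\iota_J-gq_J}{1-\kappa q_J}\le0,\qquad J\in\cJ .
\]
Lemma~\ref{mono} shows that $R'$ given $T=t$ and $M=m$ is stochastically nonincreasing in $t$.

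Next consider $N$ given $T=t$. If $\gamma_\emptyset>0$, then $N=\gamma_\emptyset U$ is a normal variable with location increasing in $t$, truncated to a fixed interval. If $\gamma_\emptyset<0$, then $N=g\{T-(1+\kappa)U\}/\kappa$ is independent of $T$ before conditioning on $A_1$. Under $P_1$ it is thus a fixed normal variable truncated to $g\{t-(1+\kappa)A_1\}/\kappa$, an interval that moves to the right with $t$. In both cases its quantile function $n(t,\omega')$ is strictly increasing in $t$. We may write $N=n(T,\omega')$, with $\omega'$ uniform and independent of $(T,\epsilon',\eta')$.

Fix $s$ and put $Q=\inf\{t:n(t,\omega')+R'>s\}$. Then $Q$ is independent of $T$ and is finite with positive probability. It is nonincreasing in $R'$, so its law given $T=t$ and $M=m$ is stochastically nondecreasing in $t$. Finally, $\{S>s\}=\{T>Q\}$ almost surely.

\emph{Step 3: the comparison.} Let $\ell$ be the density ratio of $T$ under $P_0$ to $T$ under $P_1$. Then
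\[
(\log\ell)'(t)=\{\mE_0(U\mid T=t)-\mE_1(U\mid T=t)\}/\kappa<0,
\]
so $\ell(t)=\ell(\infty)+\int\mathbf 1\{t\le a\}|\ell'(a)|\,da$. The law of $M$ given $T$ is the same under $P_0$ and $P_1$. By Lemma~\ref{cov},
\begin{align*}
P_{10}(S>s)&=\mE_1\{\ell(T)P_1(S>s\mid M)\}\\
&=\ell(\infty)P_1(S>s)+\int\mE_1\{P_1(T\le a\mid M)P_1(S>s\mid M)\}|\ell'(a)|\,da\\
&<\mE_1\{\ell(T)\}P_1(S>s)=P_1(S>s).
\end{align*}
This holds for every $s$. Since $h$ is nondecreasing and nonconstant, $\theta_{10}<\theta_{11}$, which proves (ii).

\section{Proofs of Sharpness}

\subsection{Approximation and Continuity}

For $J\in\cJ$, let $\theta_{10}^J$ be the value of $\theta_{10}$ when $M$ is replaced by $V_J$. We construct margins with the prescribed $\cC$ that approach it. For $j\in J\setminus\cC$, cut $V_j$ at the points of $2^{-n}\mathbb Z\cap[-n,n]$. For $j\notin J$, use the same number of cut points, all larger than $n$. Call the resulting mediator $M^{(n)}$, and let $\Omega_n$ be the event that every mediator outside $J$ is in its lowest category. Then $P_1(\Omega_n)\to1$, and on $\Omega_n$,
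\[
\mE_1(Y\mid M^{(n)})=\frac{\mE_1(Y\mathbf 1_{\Omega_n}\mid M_J^{(n)})}{P_1(\Omega_n\mid M_J^{(n)})}.
\]
By martingale convergence this tends to $\mE_1(Y\mid V_J)$ in probability. The conditional expectations are bounded in every $L^k(P_1)$, $k<\infty$, so they converge in each of these spaces. Since $\theta_{10}=\mE_1\{\Lambda\,\mE_1(Y\mid M)\}$, with $\Lambda$ as in Appendix D, we obtain $\theta_{10}\to\theta_{10}^J$.

Next fix the number of cut points of each mediator outside $\cC$. The density of $(M,S)$ under $P_{10}$ is pointwise continuous in the strictly ordered cut points. If $A_0=(-\infty,c_1]$ and $A_1=(c_1,c_2]$, it is jointly continuous in them and in $-\infty<c_1<c_2\le\infty$. The bound \eqref{holder} is locally uniform in these parameters. Scheff\'e's lemma and uniform integrability show that $\theta_{10}$ is continuous, as are $\theta_{00}$ and $\theta_{11}$. The parameter sets are connected, so the intermediate value theorem applies between any two of the above approximations with the same $n$.

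\subsection{The Limiting Effects}

Write $S=\gamma_JU+b_J^\top V_J+\eta_J$, where $\eta_J$ is normal and independent of $(U,V_J)$. The function $\mE(Y\mid U=u,V_J)$ is strictly increasing, constant or strictly decreasing in $u$ according to the sign of $\gamma_J$. Hence $\theta_{10}^J-\theta_{00}$ has the sign of $\gamma_J$, for any exposure cells. Approximation and continuity now prove Proposition~\ref{signs}(iii) for the NDE.

Under $P_{10}$ with mediator $V_J$, we have
\begin{equation}\label{rep}
S=\gamma_JU^\dagger+\iota_JU_0+R^\dagger,
\end{equation}
where $U^\dagger\in A_1$, the variable $U_0$ has the law of $U$ under $P_0$, and $R^\dagger$ has the law of $R$ and is independent of $U_0$. If both cells are points, this gives $\theta_{10}^J=\Theta(\gamma_J)$. Taking subsets that attain $\gamma_-$ and $\gamma_+$ shows that every value in $(\gamma_-,\gamma_+)$ is attained. This completes Proposition~\ref{range}.

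If $A_1=\{u_1\}$, then $\theta_{11}=\mE\,h(\gamma_Ju_1+\iota_Ju_1+R)$ and $U_0<u_1$. By \eqref{rep}, $\theta_{11}-\theta_{10}^J$ has the sign of $\iota_J$. This proves (iii) for the NIE when $x_1$ is not an atom.

When $x_1$ is an atom, it remains to show that the sign of each nonzero $\iota_J$ or $\iota_J^*$ is the sign of $\theta_{11}-\theta_{10}^J$ for some $(c_1,c_2)$. Take $c_1=0$ and let $c_2\downarrow0$. By \eqref{rep} and dominated convergence, this difference tends to $\mE\,h(R)-\mE\,h(\iota_JU_0+R^\dagger)$, which has the sign of $\iota_J$.

For $\iota_J^*$, we may assume by reflection that $\iota_J^*<0$. Take $c_2=\infty$ and $c_1=c\le0$. Write
\[
S=b_J^{*\top}V_J+\gamma_J\xi+\eta_J,\qquad \xi=U-\frac{\alpha_J^\top\Sigma_{JJ}^{-1}V_J}{1+q_J}.
\]
Under $P_{10}$ we have $V_J=\alpha_JU_0+\epsilon_J$ with $U_0\le c$, so $b_J^{*\top}V_J\ge\iota_J^*c+b_J^{*\top}\epsilon_J$. Given $V_J$, the variable $\xi$ is a centered normal variable of variance at most one, conditioned to exceed the level
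\[
\frac{c+q_J(c-U_0)-\alpha_J^\top\Sigma_{JJ}^{-1}\epsilon_J}{1+q_J}\le(c-U_0)+|\alpha_J^\top\Sigma_{JJ}^{-1}\epsilon_J| .
\]
Its absolute value is stochastically at most the positive part of this level plus a standard half-normal variable. Also, $c-U_0$ is stochastically at most a standard half-normal variable. Hence $S$ is stochastically at least $\iota_J^*c-G$, for a variable $G$ with sub-Gaussian tails whose law does not depend on $c$. By monotone convergence,
\[
\liminf_{c\to-\infty}\theta_{10}^J\ge\sup h>\mE Y=\lim_{c\to-\infty}\theta_{11}.
\]
Thus $\theta_{11}-\theta_{10}^J<0$ for sufficiently negative $c$. Approximation and continuity complete the proof of Proposition~\ref{signs}(iii). \qed

\end{document}
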